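\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[The triangle inequality for quantum optimal transport]{A short proof of the triangle inequality for quantum optimal transport with quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the modified triangle inequality of De Palma and Trevisan for their quantum Wasserstein distance.
We write two couplings with a common marginal in Schmidt form, and we show that their costs and the cost of their composition are the squared sides of a triangle in a Hilbert space.
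The argument applies directly to states of finite energy on a separable Hilbert space with unbounded quadratures, and it yields the inequality without the self-distance term.
A change of one definition in the proof gives Wirth's triangle inequality for the quantum Wasserstein divergence.
We use no trace concavity theorem, no complex analysis and no reduction to states of finite rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The quadratic Wasserstein distance between two probability measures on $\mathbb{R}^n$ is the least root mean square displacement over all their couplings \cite{villani}.
Its triangle inequality is proved by gluing two couplings along their common marginal into a joint law of three random variables.
Two bipartite quantum states with a common marginal need not have a joint extension, so this proof does not carry over to the quantum setting as it stands.

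Building on the work of Golse, Mouhot and Paul \cite{GMP}, De Palma and Trevisan \cite{DPT} introduced a quantum Wasserstein distance $D$ whose couplings correspond to quantum channels.
A state can be at a positive distance from itself, and their main result \cite[Theorem 2]{DPT} is the modified triangle inequality
\begin{equation}\label{eq:modified}
D(\rho_A,\rho_C)\le D(\rho_A,\rho_B)+D(\rho_B,\rho_B)+D(\rho_B,\rho_C)
\end{equation}
for all states of finite energy.
They later conjectured \cite[Remark 5.6]{DPTnotes} that the divergence
\begin{equation}\label{eq:divergence}
d(\rho,\sigma)=\sqrt{D(\rho,\sigma)^2-\tfrac12\,D(\rho,\rho)^2-\tfrac12\,D(\sigma,\sigma)^2}
\end{equation}
satisfies the ordinary triangle inequality.
Bunth, Pitrik, Titkos and Virosztek proved this when one of the three states is pure \cite{BPTV1,BPTV2}, and Wirth proved it in general \cite{wirth}.

\subsection{Our contribution}
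We know of two earlier routes to \eqref{eq:modified}.
The proof in \cite{DPT} composes two channels through a formula that contains the inverse of $\rho_B$.
It is therefore carried out for states of finite rank, and then extended by compactness and continuity results for couplings and costs.
It also needs the exact value of $D(\rho_B,\rho_B)$, which is obtained from Lieb's concavity theorem \cite{lieb}.
The second route is Wirth's theorem, which implies \eqref{eq:modified}, even without the term $D(\rho_B,\rho_B)$, by Minkowski's inequality.
Its proof rests on an integral representation of the cost, obtained by analytic continuation to a strip and the residue theorem.
Unbounded quadratures are then reached by interpolation and approximation.

Our proof uses purifications, the spectral theorem and the expansion of one squared norm.
We describe each of the three states by an orthonormal family of vectors, indexed by the eigenvectors of $\rho_B$.
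Any two such families $u$, $v$ define a coupling $\Pi_{uv}$ (Lemma~\ref{lem:gluing}), and its cost satisfies
\[
C(\Pi_{uv})=\|M_u-M_v\|^2+\tfrac12\,C(\Pi_{uu})+\tfrac12\,C(\Pi_{vv})\,,
\]
where $M_u$ is a vector of $\ell^2$ that depends only on $u$ (Lemma~\ref{lem:polarization}).
The last two terms are nonnegative because they are costs, and this gives \eqref{eq:modified} without the middle term (Theorem~\ref{thm:triangle}).
They are moreover costs of couplings of a state with itself, so the definition of $D$ bounds them below by the terms subtracted in \eqref{eq:divergence}.
This gives Wirth's inequality (Theorem~\ref{thm:divergence}) and the value of the self-distance (Corollary~\ref{cor:self}).

The contribution is thus the proof and not the inequalities, and some of its ingredients have a history.
Our glued coupling is the composition of transport plans of \cite{DPT}, written for purifications.
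Duvenhage \cite{duvenhage} glues plans at the level of Hilbert spaces too, with relative tensor products of bimodules and for a different cost.
The norm of $M_u$ is a Kubo--Martin--Schwinger (KMS) norm, the norm in which the cost is expressed in \cite{wirth}.
When $\rho_B$ is pure, $M_u$ is the vector of first moments, and our argument is close to the one in \cite{BPTV1}.
No result of these papers is used in the proofs below.

Section~\ref{sec:setting} fixes the definitions.
Section~\ref{sec:triangle} contains the whole proof of \eqref{eq:modified}.
Section~\ref{sec:divergence} treats the divergence and the self-distance, and Section~\ref{sec:conclusions} concludes.

\section{Quantum couplings and quantum Wasserstein distance}\label{sec:setting}
\subsection{Preliminaries}
All Hilbert spaces are separable.
We write $\cS(\cH)$ for the set of states on $\cH$, and $\cH^*$ for the dual space, whose elements are the bras $\langle\phi|$.
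The transpose of a self-adjoint operator $A$ is the self-adjoint operator on $\cH^*$ given by $A^T\langle\phi|=\langle A\phi|$, for $\phi$ in the domain of $A$.

Every state has a purification with any prescribed auxiliary space of infinite dimension.
We use the \emph{Schmidt decomposition} in the following form.
If a unit vector $\psi\in\cH_1\otimes\cH_2$ has first marginal $\sum_i p_i\,|e_i\rangle\langle e_i|$, with the $e_i$ orthonormal and $p_i>0$, then $\psi=\sum_i\sqrt{p_i}\,e_i\otimes f_i$ with the $f_i$ orthonormal.
To see this, complete the $e_i$ to an orthonormal basis, write $\psi=\sum_i e_i\otimes g_i$, and note that $\langle g_j|g_i\rangle$ is the $(i,j)$ entry of the marginal.

The \emph{energy} of a state $\rho=\sum_n|\phi_n\rangle\langle\phi_n|$ with respect to a self-adjoint operator $A$ with spectral measure $P_A$ is
\begin{equation}\label{eq:energy}
E_A(\rho)=\sum_n\|A\phi_n\|^2=\int_{\mathbb{R}}\lambda^2\,\Tr\left[\rho\,P_A(\mathrm{d}\lambda)\right]\in[0,\infty]\,,
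\end{equation}
where $\|A\phi\|=\infty$ if $\phi$ is outside the domain of $A$.
The second equality is the spectral theorem applied to each $\phi_n$, and it shows that the sum does not depend on the decomposition of $\rho$.
Since $P_{A\otimes\Id}=P_A\otimes\Id$, it also shows that for any state $\Gamma$ on $\cH_1\otimes\cH_2$
\begin{equation}\label{eq:marginal}
E_{A\otimes\Id}(\Gamma)=E_A(\Tr_{\cH_2}\Gamma)\,.
\end{equation}

\subsection{Quantum transport}
Fix self-adjoint operators $R_1,\ldots,R_N$ on $\cH$, possibly unbounded, called \emph{quadratures}.
A state $\rho$ has \emph{finite energy} if $E(\rho)=\sum_{k=1}^N E_{R_k}(\rho)<\infty$.
The operators $R_k\otimes\Id$ and $\Id\otimes R_k^T$ on $\cH\otimes\cH^*$ have commuting spectral measures.
Their difference, defined on the intersection of their domains, therefore has a self-adjoint closure $G_k$ \cite[Chapter VIII]{RS}.

\begin{defn}[couplings, cost and distance \cite{DPT}]
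The couplings of $\rho,\sigma\in\cS(\cH)$ are the elements of
\[
\cC(\rho,\sigma)=\left\{\Pi\in\cS(\cH\otimes\cH^*):\Tr_{\cH}\Pi=\rho^T,\ \Tr_{\cH^*}\Pi=\sigma\right\}\,,
\]
a set that always contains $\sigma\otimes\rho^T$.
The cost of a coupling and the quantum Wasserstein distance are
\[
C(\Pi)=\sum_{k=1}^N E_{G_k}(\Pi)\,,\qquad D(\rho,\sigma)=\inf_{\Pi\in\cC(\rho,\sigma)}\sqrt{C(\Pi)}\,.
\]
\end{defn}

\section{The triangle inequality}\label{sec:triangle}
Fix the intermediate state and an eigendecomposition
\[
\rho_B=\sum_{i\in J}p_i\,|e_i\rangle\langle e_i|\,,\qquad p_i>0\,,
\]
where $J$ is finite or countable.
Let $\cK=\ell^2(\mathbb{N})$, let $|0\rangle\in\cK$ be a unit vector, and let $\hH=\cH\otimes\cK$.
We keep the name $R_k$ for the operator $R_k\otimes\Id_\cK$ on $\hH$.

\begin{defn}[lift]
A \emph{lift} of $\rho\in\cS(\cH)$ is an orthonormal family $u=(u_i)_{i\in J}$ in $\hH$ such that
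\[
\Tr_\cK\sum_{i\in J}p_i\,|u_i\rangle\langle u_i|=\rho\,.
\]
Given a lift $u$ of $\rho$ and a lift $v$ of $\sigma$, we set
\begin{equation}\label{eq:Piuv}
\Psi_{uv}=\sum_{i\in J}\sqrt{p_i}\,|v_i\rangle\otimes\langle u_i|\in\hH\otimes\hH^*\,,\qquad
\Pi_{uv}=\Tr_{\cK\otimes\cK^*}|\Psi_{uv}\rangle\langle\Psi_{uv}|\,.
\end{equation}
\end{defn}
By orthonormality, the marginals of $\Psi_{uv}$ are $\sum_i p_i\,|v_i\rangle\langle v_i|$ and the transpose of $\sum_i p_i\,|u_i\rangle\langle u_i|$.
Hence $\Pi_{uv}\in\cC(\rho,\sigma)$.
We denote by $b$ the lift of $\rho_B$ given by $b_i=e_i\otimes|0\rangle$.

\begin{lem}[gluing]\label{lem:gluing}
Any $\Pi\in\cC(\rho_A,\rho_B)$ equals $\Pi_{ab}$ for some lift $a$ of $\rho_A$, and any $\Pi'\in\cC(\rho_B,\rho_C)$ equals $\Pi_{bc}$ for some lift $c$ of $\rho_C$.
\begin{proof}
Purify $\Pi$ with auxiliary space $\cK^*$, and $\Pi'$ with auxiliary space $\cK$.
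This gives $\psi\in\cH\otimes\hH^*$ with first marginal $\rho_B$, and $\psi'\in\hH\otimes\cH^*$ with second marginal $\rho_B^T$.
By the Schmidt decomposition, there are orthonormal families $a$ and $c$ in $\hH$ such that
\[
\psi=\sum_{i\in J}\sqrt{p_i}\,|e_i\rangle\otimes\langle a_i|\,,\qquad
\psi'=\sum_{i\in J}\sqrt{p_i}\,|c_i\rangle\otimes\langle e_i|\,.
\]
The conditions $\Tr_\cH\Pi=\rho_A^T$ and $\Tr_{\cH^*}\Pi'=\rho_C$ say that $a$ is a lift of $\rho_A$ and $c$ is a lift of $\rho_C$.
Up to the order of the factors, $\Psi_{ab}=\psi\otimes|0\rangle$ and $\Psi_{bc}=\psi'\otimes\langle0|$, so $\Pi_{ab}=\Pi$ and $\Pi_{bc}=\Pi'$.
\end{proof}
\end{lem}

\begin{lem}[polarization of the cost]\label{lem:polarization}
Let $u$ and $v$ be lifts of states $\rho$ and $\sigma$ of finite energy.
Then the array
\[
M_u=\left((p_i\,p_j)^{1/4}\,\langle u_i|R_k|u_j\rangle\right)_{i,j\in J,\;1\le k\le N}
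\]
is well defined and belongs to $\ell^2$, the same holds for $M_v$, and
\begin{equation}\label{eq:polarization}
C(\Pi_{uv})=\|M_u-M_v\|^2+\tfrac12\,C(\Pi_{uu})+\tfrac12\,C(\Pi_{vv})<\infty\,.
\end{equation}
\begin{proof}
By \eqref{eq:energy} and \eqref{eq:marginal} we have $\sum_{j,k}p_j\,\|R_ku_j\|^2=E(\rho)<\infty$, so every $u_j$ is in the domain of every $R_k$.
From $\sqrt{p_i\,p_j}\le(p_i+p_j)/2$, the symmetry of $R_k$ and Bessel's inequality we get
\[
\|M_u\|^2\le\sum_{i,j,k}p_j\,|\langle u_i|R_k|u_j\rangle|^2\le E(\rho)\,.
\]
The same applies to $v$ and $\sigma$.

Each of the series
\[
\alpha_k=\sum_j\sqrt{p_j}\,|R_kv_j\rangle\otimes\langle u_j|\,,\qquad
\beta_k=\sum_i\sqrt{p_i}\,|v_i\rangle\otimes\langle R_ku_i|
\]
has orthogonal terms, so they converge, with $\|\alpha_k\|^2=E_{R_k}(\sigma)$ and $\|\beta_k\|^2=E_{R_k}(\rho)$.
The operators $R_k\otimes\Id$ and $\Id\otimes R_k^T$ are closed, hence $\Psi_{uv}$ is in their domains and they map it to $\alpha_k$ and $\beta_k$, respectively.
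Moreover,
\[
\sum_k\langle\beta_k|\alpha_k\rangle=\sum_{i,j,k}\sqrt{p_i\,p_j}\;\overline{\langle u_i|R_k|u_j\rangle}\,\langle v_i|R_k|v_j\rangle=\langle M_u|M_v\rangle\,.
\]
Applying \eqref{eq:marginal} to $G_k$ and $|\Psi_{uv}\rangle\langle\Psi_{uv}|$, we find
\begin{equation}\label{eq:cost}
C(\Pi_{uv})=\sum_k\|\alpha_k-\beta_k\|^2=E(\rho)+E(\sigma)-2\operatorname{Re}\langle M_u|M_v\rangle\,.
\end{equation}
In particular, $\tfrac12\,C(\Pi_{uu})=E(\rho)-\|M_u\|^2$ and $\tfrac12\,C(\Pi_{vv})=E(\sigma)-\|M_v\|^2$.
Subtracting these two identities from \eqref{eq:cost} gives \eqref{eq:polarization}.
\end{proof}
\end{lem}

\begin{thm}[triangle inequality]\label{thm:triangle}
If $\rho_A,\rho_B,\rho_C\in\cS(\cH)$ have finite energy, then
\[
D(\rho_A,\rho_C)\le D(\rho_A,\rho_B)+D(\rho_B,\rho_C)\,.
\]
In particular, the modified triangle inequality \eqref{eq:modified} holds.
\begin{proof}
Let $\Pi=\Pi_{ab}\in\cC(\rho_A,\rho_B)$ and $\Pi'=\Pi_{bc}\in\cC(\rho_B,\rho_C)$ be arbitrary couplings, written as in Lemma~\ref{lem:gluing}.
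Set $h_u=\sqrt{C(\Pi_{uu})/2}$ for $u=a,b,c$, and consider the three points of $\ell^2\oplus\mathbb{C}^3$
\begin{equation}\label{eq:points}
x_a=(M_a,h_a,0,0)\,,\qquad x_b=(M_b,0,h_b,0)\,,\qquad x_c=(M_c,0,0,h_c)\,.
\end{equation}
By Lemma~\ref{lem:polarization}, $\|x_u-x_v\|^2=C(\Pi_{uv})$ for the pairs $uv=ab,\,bc,\,ac$.
Since $\Pi_{ac}\in\cC(\rho_A,\rho_C)$,
\[
D(\rho_A,\rho_C)\le\|x_a-x_c\|\le\|x_a-x_b\|+\|x_b-x_c\|=\sqrt{C(\Pi)}+\sqrt{C(\Pi')}\,.
\]
It remains to take the infimum over $\Pi$ and $\Pi'$.
\end{proof}
\end{thm}

\begin{rem}
Identity \eqref{eq:polarization} has a familiar classical model.
Let $X,X',Y,Y'$ be square integrable random vectors that are conditionally independent given $Z$, with $X'$ and $Y'$ having the same conditional laws as $X$ and $Y$, respectively.
Then
\[
\mathbb{E}|X-Y|^2=\mathbb{E}\bigl|\mathbb{E}[X|Z]-\mathbb{E}[Y|Z]\bigr|^2+\tfrac12\,\mathbb{E}|X-X'|^2+\tfrac12\,\mathbb{E}|Y-Y'|^2\,.
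\]
The state $\rho_B$ plays the role of the law of $Z$, and $M_u$ that of a conditional expectation.
\end{rem}

\begin{rem}
In terms of channels, the isometry $e_i\mapsto c_i$ is a Stinespring dilation of the transport plan $\Phi$ associated with $\Pi'$, and $\Pi_{ac}=(\Phi\otimes\mathrm{id})(\Pi)$.
For bounded quadratures, $M_c$ lists the matrix elements of the operators $\rho_B^{1/4}\,\Phi^\dag(R_k)\,\rho_B^{1/4}$.
The coupling $\Pi_{cc}$ glues $\Pi'$ to its reversal $\Pi_{cb}$, which corresponds to the Petz recovery map of $\Phi$ \cite{BPTV3}.
\end{rem}

\section{The divergence and the self-distance}\label{sec:divergence}
So far we have only used $C(\Pi_{uu})\ge0$.
If $u$ is a lift of $\rho$, then $\Pi_{uu}\in\cC(\rho,\rho)$, so the definition of $D$ gives the better bound
\begin{equation}\label{eq:self}
C(\Pi_{uu})\ge D(\rho,\rho)^2\,.
\end{equation}

\begin{thm}[triangle inequality for the divergence, Wirth \cite{wirth}]\label{thm:divergence}
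For states of finite energy, the radicand in \eqref{eq:divergence} is nonnegative, and
\[
d(\rho_A,\rho_C)\le d(\rho_A,\rho_B)+d(\rho_B,\rho_C)\,.
\]
\begin{proof}
For a lift $u$ of a state $\rho$ of finite energy, redefine
\[
h_u=\sqrt{\tfrac12\,C(\Pi_{uu})-\tfrac12\,D(\rho,\rho)^2}\,,
\]
which is real by \eqref{eq:self}.
If $v$ is a lift of a state $\sigma$ of finite energy, \eqref{eq:polarization} becomes
\begin{equation}\label{eq:reduced}
C(\Pi_{uv})-\tfrac12\,D(\rho,\rho)^2-\tfrac12\,D(\sigma,\sigma)^2=\|M_u-M_v\|^2+h_u^2+h_v^2\,.
\end{equation}
By Lemma~\ref{lem:gluing} with $\rho_B=\sigma$, every coupling of $\rho$ and $\sigma$ has the form $\Pi_{uv}$, so the radicand in \eqref{eq:divergence} is nonnegative.
Now take $\Pi_{ab}$ and $\Pi_{bc}$ as in the proof of Theorem~\ref{thm:triangle}, and form the points \eqref{eq:points} with the new $h_u$.
Their squared distances are given by \eqref{eq:reduced}.
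Hence $d(\rho_A,\rho_C)\le\|x_a-x_c\|\le\|x_a-x_b\|+\|x_b-x_c\|$, and the infimum of the right-hand side over the two couplings is $d(\rho_A,\rho_B)+d(\rho_B,\rho_C)$.
\end{proof}
\end{thm}

The self-distance was computed in \cite[Corollary 1]{DPT} by means of Lieb's concavity theorem.
It is also a consequence of \eqref{eq:polarization}.

\begin{cor}[self-distance, De Palma and Trevisan \cite{DPT}]\label{cor:self}
Let $\rho_B$ have finite energy.
Then $D(\rho_B,\rho_B)^2=C(\Pi_{bb})$, where $\Pi_{bb}$ is the projector onto the canonical purification $\sum_i\sqrt{p_i}\,|e_i\rangle\otimes\langle e_i|$.
\begin{proof}
Any coupling of $\rho_B$ with itself is $\Pi_{ab}$ for some lift $a$ of $\rho_B$.
By \eqref{eq:polarization} and \eqref{eq:self},
\[
C(\Pi_{ab})\ge\tfrac12\,D(\rho_B,\rho_B)^2+\tfrac12\,C(\Pi_{bb})\,.
\]
All the terms are finite, so taking the infimum over $a$ gives $D(\rho_B,\rho_B)^2\ge C(\Pi_{bb})$.
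The opposite inequality is \eqref{eq:self}.
\end{proof}
\end{cor}

\section{Conclusions and perspectives}\label{sec:conclusions}
The triangle inequalities for $D$ and $d$ and the optimality of the canonical purification all follow from the single identity \eqref{eq:polarization}.
The identity involves only the intermediate state's eigenvalues and the matrix elements of the quadratures in the lifts, which is why infinite rank and unbounded quadratures need no separate treatment.
It does depend on the cost being quadratic.
It would be interesting to know whether the couplings $\Pi_{uv}$ are also useful for the distances of other orders introduced in \cite{BPTV2}.

\end{document}
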